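\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks[1]

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\g{\mathfrak g}
\def\m{\mathfrak m}
\def\G{\mathrm G}
\def\H{\mathrm H}
\def\A{\mathrm A}
\def\K{\mathrm K}
\def\L{\mathrm L}
\def\M{\mathrm M}
\def\Sp{\mathrm{Sp}}
\def\V{\mathsf V}
\def\W{\mathsf W}
\def\X{\mathsf X}
\def\Y{\mathsf Y}
\def\Ss{\mathcal S}
\def\wt{\widetilde}
\def\ve{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Chc}{Chc}

\newtheorem{thm}{\textsf{Theorem}}
\newtheorem{pro}[thm]{\textsf{Proposition}}
\newtheorem{cor}[thm]{\textsf{Corollary}}
\newtheorem{lem}[thm]{\textsf{Lemma}}

\title[Characters and wave front sets by averaging]{Characters and wave front sets in the stable range\\ by averaging over the smaller group}
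\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive Przebinda's formulas for the character and the wave front set of a stable range theta lift from the existence of one averaging function on the symplectic space.
\end{abstract}

\tableofcontents

\section{\bf Introduction.}

Howe's theory of rank, \cite{HoweRank}, singles out the unitary representations of a classical group which come from a smaller classical group. Li showed that the passage between the two groups is Howe's correspondence, \cite{HoweTrans}, for a dual pair $(\G,\G')$ in the stable range. In \cite{Li} he built the representation $\Pi$ of $\wt\G$ from the representation $\Pi'$ of $\wt\G'$ by integrating matrix coefficients. This produces a Hilbert space, but no formula for the character $\Theta_\Pi$.

Daszkiewicz and Przebinda found such a formula deep in the stable range, \cite{DP}. Przebinda then introduced the Cauchy Harish-Chandra integral, \cite{P1}, which turns $\Theta_{\Pi'}$ into an invariant distribution $\Theta'_{\Pi'}$ on $\wt\G$, see \eqref{thetaprime} below. In \cite{P2} he identified this distribution with $\Theta_\Pi$. The $p$-adic counterpart, \cite{LP2}, follows the same method. Our purpose is to give a simpler proof.

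One case has to be left out, as it is in Li's theorem:
\begin{equation}\tag{E}\label{E}
(\G,\G')=(\mathrm O_{2k,2k},\Sp_{2k}(\R))\ \text{ or }\ (\mathrm O_{4k}(\C),\Sp_{2k}(\C)),\quad\text{and}\quad \dim\Pi'=1.
\end{equation}
The statements in \cite{P2} do not exclude it, but we show in section \ref{excluded} that the exclusion is necessary. Let $\G'_1$ denote the Zariski identity component of $\G'$.

\begin{thm}\label{char}
Let $(\G,\G')$ be a real irreducible dual pair of type I in the stable range, $\G'$ being the smaller member. Let $\Pi'$ be a genuine irreducible unitary representation of $\wt\G'$, not as in \eqref{E}, and let $\Pi$ correspond to $\Pi'$. Then the integrals defining $\Theta'_{\Pi'}$ converge absolutely, and
\[
\Theta_\Pi=\Theta'_{\Pi'}
\]
on the whole of $\wt\G$, unless $\G'$ is an even orthogonal group and $\Pi'$ remains irreducible on $\wt\G'_1$. In that case $\Theta_\Pi+\Theta_{\Pi_{\det}}=2\Theta'_{\Pi'}$, where $\Pi_{\det}$ corresponds to $\Pi'\otimes\det$.
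\end{thm}

The proof has three steps. Let $\omega$ be the Weil representation and let $\Psi\in C_c^\infty(\wt\G)$. First we find an operator $B$ with a Schwartz kernel such that
\[
\omega(\Psi)=\int_{\G'}\omega(g)B\,\omega(g)^{-1}\,dg,
\]
and we set $F(g)=\tr(\omega(g)B)$ for $g\in\wt\G'$. Next, Li's construction and the identity $\tr(XY)=\tr(YX)$ give $\Theta_\Pi(\Psi)=\int_{\G'}\Theta_{\Pi'}(g^{-1})F(g)\,dg$. Finally, by computing one Gaussian integral in two ways, we see that the orbital integrals of $F$ are the Cauchy Harish-Chandra integrals of $\Psi$.

This works for every test function. The argument of \cite{P2} treats special test functions by means of integral kernels in a mixed model of $\omega$. It reaches the others through the theorem that $\Theta'_{\Pi'}$ is an invariant eigendistribution, whose proof occupies the three papers \cite{BP}. We need neither the mixed model nor that theorem, and Harish-Chandra's theory is applied only to the smaller group.

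The first two steps also determine the wave front set, \cite{HoweWave}. Let $\W$ be the symplectic space of the pair. For a subalgebra $\m\subseteq\mathfrak{sp}(\W)$ define $\tau_\m:\W\to\m^*$ by $\tau_\m(w)(z)=\langle zw,w\rangle$.

\begin{thm}\label{wf}
For every $\Pi'$ as in Theorem \ref{char}, including the even orthogonal case,
\[
WF(\Pi)=\tau_\g(\tau_{\g'}^{-1}(WF(\Pi'))).
\]
\end{thm}

In \cite{P2} this is obtained from asymptotic expansions of characters and, for even orthogonal groups, from the results of Loke and Ma, \cite{LM}, and of Schmid and Vilonen, \cite{SV}. Our proof uses none of these.

Several ideas below are borrowed. The averaging function is the Faddeev--Popov gauge fixing for the gauge of Kempf and Ness, \cite{KN}, made smooth by the Thom form of Mathai and Quillen, \cite{MQ}. Mihatsch, Sankaran and Yang, \cite{MSY}, use Thom forms in a similar way to construct test functions for the Jacquet--Rallis transfer. The exchange of the two factors under the trace was used by Mesland and \c{S}eng\"un, \cite[section 7]{MS}, for matrix coefficients of $\omega$ in the equal rank case; see also \cite{GMS}. Lemma \ref{charbound} is a standard estimate, and the approximate eigenvectors of section \ref{wfsection} are a crude form of the microlocalized vectors of \cite{NV}.

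\section{\bf The Weil representation.}

We follow the conventions of \cite{AP}. Give $\W$ the euclidean norm defined by a compatible positive complex structure, and let $\|g\|=\|g^{-1}\|$ be the operator norm of $g\in\Sp(\W)$. A tilde denotes the preimage of a set in the metaplectic group. We use the same letter for an element of that group and for its image in $\Sp(\W)$, and we fix a preimage $\iota$ of $-1$. Put
\[
\chi(r)=e^{2\pi ir},\qquad \chi_z(w)=\chi(\tfrac14\langle zw,w\rangle),\qquad c(g)=(g+1)(g-1)^{-1}.
\]
A superscript $c$ marks the subset where $g-1$ is invertible.

Let $\Ss$ be the Schwartz space of smooth vectors of $\omega$, with the Hermite basis $e_1,e_2,\dots$. The Weyl transform $\rho:\Ss^*(\W)\to\Hom(\Ss,\Ss^*)$ is an isomorphism. It maps $\Ss(\W)$ onto the operators with Schwartz kernels, which we call \emph{smoothing}. If $B$ is smoothing and $p$ is a continuous seminorm on $\Ss$, then $p(Be_l)$ decreases rapidly in $l$, while $p(e_l)$ grows at most polynomially.

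We have $\omega(g)=\rho(T(g))$, where $T(g)$ is a measure carried by $(g-1)\W$. If $g-1$ is invertible, then $T(g)$ is the function $\Theta(g)\chi_{c(g)}$. Here $\Theta$ is the character of $\omega$, and $|\Theta(g)|=|\det(g-1)|^{-1/2}$. In particular $T(\iota)$ is the constant $\Theta(\iota)$. For $\phi\in\Ss(\W)$,
\begin{equation}\label{trace}
\tr(\omega(g)\rho(\phi))=T(g)(\phi),\qquad \omega(g)\rho(\phi)\omega(g)^{-1}=\rho(\phi\circ g^{-1}).
\end{equation}
Let $\M$ be a member of a dual pair and let $\Psi\in C_c^\infty(\wt\M^c)$. The substitution $z=c(g)$ shows that $T(\Psi)=\int\Psi(g)T(g)\,dg$ is a Schwartz function of $\tau_\m(w)$:
\begin{equation}\label{symbol}
T(\Psi)(w)=\int_\m\psi(z)\chi_z(w)\,dz,\qquad\text{where }\psi\in C_c^\infty(\m^c).
\end{equation}

Set $\Omega(g)=\prod s^{-1/2}$, the product over the singular values $s>1$ of $g$ on $\W$, with multiplicities. For a smoothing $B$ and $\phi,\phi'\in\Ss(\W)$,
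\begin{equation}\label{decay}
|\tr(\omega(g)B)|\le C_B\,\Omega(g),\qquad \int_\W|\phi(gw)\phi'(w)|\,dw\le C_{\phi,\phi'}\,\Omega(g)^2,
\end{equation}
where $C_B$ is a continuous seminorm of $B$. Indeed, the Cartan decomposition reduces both estimates to diagonal $g$, which act by dilations on $\W$ and in the Schr\"odinger model. This gives the second estimate and $|(\omega(g)u,v)|\le\Omega(g)p(u)p(v)$. For the first, sum over $u=Be_l$, $v=e_l$.

The next lemma says that the first estimate survives multiplication by any Gaussian.

\begin{lem}\label{gauss}
Let $\phi\in\Ss(\W)$. For all $x\in\wt\Sp(\W)^c$, $g\in\Sp(\W)$ and $\ve>0$,
\[
\Big|\int_\W T(x)(w)\phi(w)e^{-\pi\ve|gw|^2}\,dw\Big|\le C_\phi\min\big(\Omega(x),\ |\Theta(x)|\,\ve^{-1/2}\|g\|^{-1}\big).
\]
\end{lem}

\begin{proof}
Write $\chi_{c(x)}(w)e^{-\pi\ve|gw|^2}=e^{-\pi w^tQw}$, where $Q=\ve g^tg+iS$ and $S$ is real symmetric. For $u,v\in\W$,
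\[
\Big|\int_\W e^{-\pi|w-u|^2}\chi(v^tw)\,e^{-\pi w^tQw}\,dw\Big|=|\det(1+Q)|^{-1/2}e^{q(u,v)}
\]
with a real quadratic form $q$. The left side is bounded, so $q\le0$. By Fourier inversion, $\phi$ is an integral of the functions $e^{-\pi|w-u|^2}\chi(v^tw)$ against a Schwartz function of $(u,v)$. Hence the integral in question is at most $C_\phi|\Theta(x)||\det(1+Q)|^{-1/2}$.

The second bound follows, because $|\det(1+Q)|\ge\det(1+\ve g^tg)\ge\ve\|g\|^2$. If $Z$ is complex symmetric with positive definite real part and $v$ is real, then $\det(Z+vv^t)=(1+v^tZ^{-1}v)\det Z$ and $\operatorname{Re}v^tZ^{-1}v\ge0$. Since $\ve g^tg$ is a sum of matrices $vv^t$, we get $|\det(1+Q)|\ge|\det(1+iS)|$. Finally
\[
|\Theta(x)||\det(1+iS)|^{-1/2}=|T(x)(e^{-\pi|w|^2})|\le C\,\Omega(x)
\]
by \eqref{trace} and \eqref{decay}.
\end{proof}

\section{\bf The dual pair and the distribution $\Theta'_{\Pi'}$.}

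The groups $\G$ and $\G'$ are the isometry groups of formed spaces $\V$ and $\V'$ over $\mathbb D=\R$, $\C$ or $\mathbb H$, and $\W=\Hom(\V,\V')$. Put $m=\dim\V$ and $n=\dim\V'$. In the stable range the Witt index of $\V$ is at least $n$, so $m\ge2n$. Up to constants, the trace forms identify $\tau_\g(w)$ with $w^*w$ and $\tau_{\g'}(w)$ with $ww^*$, where $w^*$ is the adjoint for the two forms. Thus $\tau_\g(w)=0$ exactly when the image of $w$ is isotropic. Let $\W^{max}$ be the set of surjective $w$. We take the norm on $\W$ to be the Hilbert--Schmidt norm attached to Cartan involutions of $\G$ and $\G'$.

A Cartan subgroup $\H'\subseteq\G'$ is the centralizer of a Cartan subalgebra. We take it stable under the Cartan involution, so that $\H'=\mathrm T'\A'$ with $\mathrm T'$ compact and $\A'\simeq(\R_{>0})^r$. There is a decomposition
\[
\V'=\V'_0\oplus\bigoplus_{j=1}^r(\X'_j\oplus\Y'_j),
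\]
with $\X'_j$ and $\Y'_j$ isotropic and dual to each other, such that $a\in\A'$ acts on $\V'_0$, $\X'_j$, $\Y'_j$ by $1$, $a_j$, $a_j^{-1}$. We use the measure $da=\prod da_j/a_j$. Correspondingly $\W=\bigoplus_{j=0}^r\W_j$, and we write $w=\sum w_j$ with $w_j=x_j+y_j$ for $j\ge1$.

For almost every regular $h\in\H'$ the $\mathbb D[h]$-module $\V'$ is multiplicity free, and its simple submodules are the $\X'_j$, the $\Y'_j$ and some nondegenerate subspaces of $\V'_0$. We call such $h$ \emph{generic}. If $h$ is generic and the image of $w$ is isotropic and $h$-stable, then
\begin{equation}\label{null}
w_0=0,\quad\text{and for each $j\ge1$ either $x_j=0$ or $y_j=0$}.
\end{equation}

Let $\A''\simeq\Sp(\W_0)\times\prod_j\mathrm{GL}_\R(\Hom(\V,\X'_j))$ be the centralizer of $\A'$ in $\Sp(\W)$. Its moment map vanishes exactly on the set \eqref{null}. The Cauchy Harish-Chandra integral, \cite[section 2]{P1}, \cite[section 2]{Me}, is the distribution
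\[
\Chc(f)=\int_{\A'\backslash\W}T(f)(w)\,d\dot w\qquad(f\in C_c^\infty(\wt\A'')).
\]
The quotient is formed after removing the null set where some $x_j$ or $y_j$ vanishes. Corollary \ref{chctrace} will show that the integral makes sense.

For regular $h\in\wt\H'$, the distribution $\Chc_h$ on $\wt\G$ is the pullback of $\Chc$ by $g\mapsto hg$, in the sense of \cite[Theorem 8.2.4]{Hor}. We use only the following general property of such pullbacks, see \cite[Theorem 8.2.12]{Hor}:
\begin{equation}\label{pullback}
\Chc_h(\Psi)=\lim\Chc(f*\Psi),
\end{equation}
as $f$ runs through an approximate identity at the point $h$ of $\wt\A''$. With $\chi_{\Pi'}$ the central character of $\Pi'$ and $|\Delta(h)|^2=|\det(\Ad h-1)_{\g'/\mathfrak h'}|$,
\begin{equation}\label{thetaprime}
\Theta'_{\Pi'}(\Psi)=\frac{\Theta(\iota)}{\chi_{\Pi'}(\iota)}\sum_{\H'}\frac{1}{|W(\H')|\vol(\H'/\A')}\int_{\H'}\Theta_{\Pi'}(h^{-1})|\Delta(h)|^2\Chc_h(\Psi)\,dh.
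\end{equation}
The sum is over the conjugacy classes of Cartan subgroups, and $W(\H')$ is the Weyl group of $\H'$ in $\G'$. This is \cite[Definition 2.17]{P1}, with the constants normalized as in \cite[(130)]{LP1}. Here and below, a product of two genuine functions is viewed as a function on $\G'$.

We shall need the size of $\Omega$ on $\G'$. Let $s_1\ge\dots\ge s_k\ge1$ be the $k$ largest singular values of $g$ on $\V'$, where $k$ is the Witt index. Let $d=\dim_\R\mathbb D$. Then $\Omega(g)=\prod s_j^{-dm/2}$. Half the sum of the positive restricted roots of $\G'$ has coordinates $\nu_j=d(n-2j)/2+d_0$, where $0\le d_0\le d$, and $d_0=d$ only for the real and complex symplectic groups. Put $E(g)=\prod s_j^{-\nu_j}$. Since $2\nu_j\le dn\le dm/2$,
\begin{equation}\label{omegaE}
\Omega(g)\le E(g)^2\|g\|^{-\kappa}
\end{equation}
for some $\kappa\ge0$. We may take $\kappa>0$ unless $(\G,\G')$ is one of the pairs in \eqref{E}.

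Let $\Xi$ be Harish-Chandra's spherical function on $\G'$. For every $\beta>0$ we have $E(g)\le\Xi(g)\le C_\beta E(g)\|g\|^\beta$ and
\begin{equation}\label{HC}
\int_{\G'}\frac{\Xi(g)^2}{\|g\|^{\beta}}\,dg<\infty,\qquad
\sup_{h\in\H'\text{ regular}}|\Delta(h)|\int_{\H'\backslash\G'}\frac{\Xi(g^{-1}hg)}{\|g^{-1}hg\|^{\beta}}\,d\dot g<\infty,
\end{equation}
see \cite[Theorem 5]{HC2} and \cite[4.5, 7.4]{Wa}. In particular $\Omega^2$ is integrable on $\G'$. It is clearly integrable on $\A'$.

\section{\bf The operators $\omega(\Psi)$ are averages of smoothing operators.}

In this section $(\M,\L)$ stands for either $(\G,\G')$ or $(\A'',\A')$.

\begin{lem}\label{average}
There is a smooth function $\alpha=\alpha_\L$ on $\W$ such that
\begin{enumerate}
\item[(a)] $\int_\L\alpha(gw)\,dg=1$ for almost every $w$;
\item[(b)] all derivatives of $\alpha$ have polynomial growth, and $|w|^2\le C(1+|\tau_\m(w)|)$ on $\supp\alpha$.
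\end{enumerate}
\end{lem}

\begin{proof}
Let $\L=\K\exp\mathfrak p$ be the Cartan decomposition and let $S=\K\backslash\L$ be the symmetric space, with base point $o$. For $w\in\W$ let $\xi_w$ be the gradient of the function $N_w(\K g)=|gw|^2$ on $S$. The second derivative of $N_w$ along the geodesic $s\mapsto\K e^{sY}g$, $Y\in\mathfrak p$, is $4|Ye^{sY}gw|^2$. Thus $N_w$ is convex.

Suppose that $w\in\W^{max}$ if $\L=\G'$, and that all $x_j,y_j$ are nonzero if $\L=\A'$. Then $|Zw|\ge c_w\|Z\|$, with $c_w>0$, for all $Z$ in the linear span of $\L$. Hence $N_w$ has a positive definite Hessian and grows exponentially. It follows that $\xi_w$ has exactly one zero, of index $1$, and, by convexity, that $|\xi_w|$ tends to infinity at infinity.

The Mathai--Quillen construction, \cite[section 7]{MQ}, attaches to an oriented euclidean bundle with a metric connection a Thom form. This is a closed form, of degree equal to the rank, which is supported in the unit ball bundle and has integral $1$ over each fiber. It is natural, and it changes sign with the orientation. Let $U$ be this form for the tangent bundle of $S$. Then $\xi_w^*U$ has compact support and
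\[
\int_S\xi_w^*U=1.
\]
Indeed, choose an orthonormal trivialization $S\times\mathfrak p$ of the bundle. Since $S$ is contractible, $U$ differs from the pullback of its restriction to one fiber by the differential of a form supported in the ball bundle. So the integral is the degree of the proper map $\xi_w:S\to\mathfrak p$.

For any $w\in\W$ let $\alpha(w)$ be the ratio of $\xi_w^*U$ to the volume form at $o$. By naturality, the same ratio at $\K g$ is $\alpha(gw)$. This proves (a), after multiplying $\alpha$ by a constant. (If $\L$ is compact, $\alpha$ is constant.)

The value $\mu(w)=\xi_w(o)$ and the first derivatives of $\xi_w$ at $o$ are quadratic in $w$. Therefore $\alpha$ is a finite sum of polynomials in $w$ times functions $b(\mu(w))$ with $b\in C_c^\infty(\mathfrak p)$. If $\mu(w)=0$, then by convexity $w$ has the least length in $\L w$. If $\tau_\m(w)=0$, then $0$ lies in the closure of $\L w$: for $\L=\G'$ contract the isotropic image of $w$, and for $\L=\A'$ use \eqref{null}. So the quadratic maps $\mu$ and $\tau_\m$ have no common zero except $0$, and $|w|^2\le C(|\mu(w)|+|\tau_\m(w)|)$. This proves (b).
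\end{proof}

By the \emph{$\L$-average} of a smoothing operator $B=\rho(\phi)$ we mean
\[
\int_\L\omega(g)B\,\omega(g)^{-1}\,dg=\rho\Big(\int_\L\phi\circ g^{-1}\,dg\Big)\in\Hom(\Ss,\Ss^*).
\]
By \eqref{decay}, the integral on the right converges absolutely against any Schwartz function.

\begin{cor}\label{avcor}
If $\Psi\in C_c^\infty(\wt\M^c)$, then $\phi=\alpha_\L T(\Psi)$ belongs to $\Ss(\W)$, and $\omega(\Psi)$ is the $\L$-average of $\rho(\phi)$. For every $\Psi\in C_c^\infty(\wt\M)$, the operator $\omega(\Psi)$ is the $\L$-average of a smoothing operator.
\end{cor}

\begin{proof}
The first statement follows from \eqref{symbol} and Lemma \ref{average}, since $T(\Psi)$ is $\L$-invariant. For the translate $\Psi(g_0^{-1}\,\cdot)$ take $\omega(g_0)\rho(\phi)$. As $-1\in\M^c$, such translates span $C_c^\infty(\wt\M)$.
\end{proof}

\begin{cor}\label{chctrace}
Let $f\in C_c^\infty(\wt\A'')$ and let $\omega(f)$ be the $\A'$-average of a smoothing operator $B$. Then $T(f)$ is an integrable function on $\A'\backslash\W$, and $\Theta(\iota)\Chc(f)=\tr(\omega(\iota)B)$.
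\end{cor}

\begin{proof}
If $B=\rho(\phi)$, then $T(f)=\int_{\A'}\phi\circ a^{-1}\,da$. Hence $\Chc(f)=\int_\W\phi$, and \eqref{trace} applies.
\end{proof}

\section{\bf The character $\Theta_\Pi$ as an integral over $\G'$.}

Let $\sigma$ be the contragredient of $\Pi'$. Let $D=1-\sum Y_i^2$, the sum over a basis of $\g'$, and let $N$ be a large integer, so that $\sigma(D)^{-N}$ is of trace class. There are $0\le\delta<1$ and $\kappa>0$ such that, for smooth vectors $\zeta,\zeta'$,
\begin{equation}\label{delta}
\Omega(g)\le C\,\Xi(g)^{2-\delta}\|g\|^{-\kappa},\qquad
|(\sigma(g)\zeta,\zeta')|\le C\,\Xi(g)^\delta\|D^N\zeta\|\|D^N\zeta'\|.
\end{equation}
By \eqref{omegaE} we may take $\delta=0$, except for the pairs in \eqref{E}. For those, $\sigma$ is a nontrivial irreducible representation of a simple group, so its $\K$-finite coefficients lie in $L^{2l}$ for some integer $l\ge2$, \cite{Co}. By \cite{CHH} they are bounded by $(\dim\langle\K\zeta\rangle\dim\langle\K\zeta'\rangle)^{1/2}\|\zeta\|\|\zeta'\|\,\Xi^{1/l}$. Summing over $\K$-types gives \eqref{delta} with $\delta=1/l$.

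In all cases $\Omega\,\Xi^\delta$ is integrable. Let $F$ be a genuine smooth function on $\wt\G'$, all of whose two-sided derivatives are $O(\Omega)$. Then $\sigma(F)=\int_{\G'}F(g)\sigma(g)\,dg$ converges weakly on smooth vectors. Moving powers of $D$ onto $F$, we see that $\sigma(F)$ maps all vectors to smooth ones and that its trace norm satisfies
\begin{equation}\label{tracenorm}
\|\sigma(F)\|_1\le C\|\sigma(F)D^N\|\le C'\int_{\G'}|D^N*F*D^{2N}|\ \Xi^\delta\,dg.
\end{equation}

Put $\G'_\circ=\{\pm1\}\G'_1$. This is the group on which the Weyl integration formula holds, and it equals $\G'$ unless $\G'$ is even orthogonal. For connected groups the growth estimate behind the next lemma is due to Mili\v ci\'c, \cite{Mi}. Since $\G'$ may be disconnected we include a proof, by the method of \cite[Theorem 7]{HC2}.

\begin{lem}\label{charbound}
The function $|\Theta_\sigma|\,\Omega$ is integrable on $\G'_\circ$. If $F$ is as above and is supported in $\wt\G'_\circ$, then $\tr\sigma(F)=\int_{\G'_\circ}\Theta_\sigma(g)F(g)\,dg$.
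\end{lem}

\begin{proof}
Up to a null set, $\wt\H'$ is a finite union of sets $O\A^+$ of regular elements, where $O$ is an open convex cell in $\wt{\mathrm T}'$ and $\A^+$ is a chamber cut out of $\A'$ by the non-imaginary roots. On such a set $e=|\Delta|\Theta_\sigma$ is an exponential polynomial, \cite{HC1}. Its translates span a finite dimensional space of analytic functions. Hence there are finitely many $b\in C_c^\infty(O\A^+)$ such that
\[
\sup_{t\in O}|e(ta)|\le\sum_b\Big|\int e(ya)b(y)\,dy\Big|\qquad(a\in\A^+).
\]
Fix $b'\in C_c^\infty(\G'/\H')$ with small support and integral $1$. The last integral equals $\Theta_\sigma(f_a)$, where $f_a(xyax^{-1})=b'(x)b(y)|\Delta(ya)|^{-1}$.

For $y\in\supp b$, the operators $(\Ad(ya)^{\pm1}-1)^{-1}$ on $\g'/\mathfrak h'$ and their derivatives in $y$ are bounded uniformly in $a$, and $|\Delta(ya)|$ is comparable to $E(a)^{-1}$. So in the coordinates $(x,y)$ the invariant vector fields have coefficients bounded in $C^\infty$, and every derivative of $f_a$ is $O(E(a))$. The support of $f_a$ has volume $O(E(a)^{-2})$, and on it $\Xi$ is comparable to $\Xi(a)$. Now \eqref{tracenorm} gives
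\[
|e(ta)|\le CE(a)^{\delta-1}\|a\|^{\kappa/4}.
\]
If $g$ is conjugate to $ta$, then $E(g)\le E(a)$ and $\|g\|\ge\|a\|$, because singular values majorize the moduli of eigenvalues. By \eqref{delta},
\[
\Omega(g)\le C\,\Xi(g)\|g\|^{-\kappa/4}\,E(a)^{1-\delta}\|a\|^{-\kappa/2}.
\]
In view of \eqref{HC}, the integrand in the Weyl formula for $|\Theta_\sigma|\,\Omega$ is $O(\|a\|^{-\kappa/4})$. This proves the first statement.

The second holds for compactly supported $F$ by \cite{HC1}. In general, multiply $F$ by the cutoffs $\theta*1_{\{\|g\|\le R\}}*\theta$, where $\theta$ is a test function of integral $1$. Their derivatives are bounded uniformly in $R$, so \eqref{tracenorm} and dominated convergence allow us to let $R\to\infty$.
\end{proof}

We now recall Li's theorem, \cite[Theorem 6.1]{Li}; see also \cite[section 2.2]{LM}. Outside the case \eqref{E}, the form
\[
(u\otimes\zeta,v\otimes\zeta')=\int_{\G'}(\omega(g)u,v)(\sigma(g)\zeta,\zeta')\,dg
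\]
on $\Ss\otimes\mathcal H_\sigma^\infty$ is positive semidefinite. The associated Hilbert space $\mathcal H_\Pi$, with $\wt\G$ acting through the first factor, carries $\Pi$.

Let $j_u\zeta\in\mathcal H_\Pi$ be the class of $u\otimes\zeta$, and put $F_{u,v}(g)=(\omega(g)u,v)$. Then
\begin{equation}\label{j}
j_v^*j_u=\sigma(F_{u,v}),\qquad j_{\omega(g)u}=\Pi(g)j_u,\qquad j_{\omega(g')u}^*=\sigma(g')j_u^*
\end{equation}
for $g\in\wt\G$ and $g'\in\wt\G'$. By \eqref{tracenorm}, $u\mapsto j_u$ is a continuous map from $\Ss$ to the Hilbert--Schmidt operators. For a smoothing $B$ put $F_B(g)=\tr(\omega(g)B)$. The derivatives of $F_B$ have the same form, so they are $O(\Omega)$. The series
\begin{equation}\label{P}
P(B)=\sum_l j_{Be_l}\,j_{e_l}^*,\qquad \sigma(F_B)=\sum_l j_{e_l}^*\,j_{Be_l}
\end{equation}
converge in trace norm and have the same trace.

\begin{pro}\label{transfer}
Let $\Psi\in C_c^\infty(\wt\G)$ and let $\omega(\Psi)$ be the $\G'$-average of a smoothing operator $B$. Then $\Pi(\Psi)=P(B)$. Hence $\Theta_\Pi(\Psi)=\tr\sigma(F_B)$.
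\end{pro}

\begin{proof}
By \eqref{j},
\begin{align*}
(P(B)j_u\zeta,j_v\zeta')&=\sum_l\big(\sigma(F_{u,e_l})\zeta,\ \sigma(F_{v,Be_l})\zeta'\big)\\
&=\int_{\G'}\int_{\G'}(B\omega(g_1)u,\omega(g_2)v)\,(\sigma(g_2^{-1}g_1)\zeta,\zeta')\,dg_1\,dg_2\\
&=\int_{\G'}(\omega(\Psi)\omega(g)u,v)\,(\sigma(g)\zeta,\zeta')\,dg=(\Pi(\Psi)j_u\zeta,j_v\zeta'),
\end{align*}
where we substituted $g_1=g_2g$ and integrated over $g_2$. The interchanges are justified because
\[
\int_{\G'}\int_{\G'}\Omega(g_1)\Omega(g_2)\,\Xi(g_2^{-1}g_1)^\delta\,dg_1\,dg_2\le\Big(\int_{\G'}\Omega\,\Xi^\delta\Big)^2<\infty.
\]
For $\delta>0$ this inequality follows from $\int_\K\Xi(xky)\,dk=\Xi(x)\Xi(y)$ and Jensen's inequality.
\end{proof}

\section{\bf The equality $\Theta_\Pi=\Theta'_{\Pi'}$.}

Fix $\Psi\in C_c^\infty(\wt\G^c)$ and $g_0\in\wt\G$. Set
\[
\Psi_0=\Psi(g_0^{-1}\,\cdot),\qquad \phi=\alpha_{\G'}T(\Psi),\qquad F(g)=T(gg_0)(\phi)\quad(g\in\wt\G').
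\]
Thus $F=F_B$ for $B=\omega(g_0)\rho(\phi)$, and $\omega(\Psi_0)$ is the $\G'$-average of $B$.

\begin{pro}\label{orbital}
If $h\in\wt\H'$ is generic and $hg_0-1$ is invertible on $\W$, then
\[
\Theta(\iota)\Chc_{\iota^{-1}h}(\Psi_0)=\int_{\A'\backslash\G'}F(g^{-1}hg)\,d\dot g.
\]
\end{pro}

\begin{proof}
For $x\in\wt\A''{}^c$ and $0<\ve<\frac12$ put
\[
U_\ve(x)=\frac1{|\log\ve|^r}\int_\W T(x)(w)\,T(\Psi)(w)\,e^{-\pi\ve|w|^2}\,dw=\int_{\A'\backslash\W}T(x)\,T(\Psi)\,k_\ve\,d\dot w,
\]
where, with $K_0$ the Macdonald function,
\[
k_\ve(w)=\frac1{|\log\ve|^r}\int_{\A'}e^{-\pi\ve|aw|^2}\,da=e^{-\pi\ve|w_0|^2}\prod_{j=1}^r\frac{K_0(2\pi\ve|x_j||y_j|)}{|\log\ve|}.
\]
Recall that $K_0$ is positive and decreasing, that $K_0(s)=-\log s+O(1)$ as $s\to0$, and that $(s\frac d{ds})^lK_0$ is bounded for $l\ge1$. Hence
\begin{equation}\label{k}
k_\ve\to1\ \text{ almost everywhere},\qquad 0\le k_\ve(w)\le C\prod_{j=1}^r\big(1+\big|\log(|x_j||y_j|)\big|\big).
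\end{equation}
We shall show that both sides of the proposition equal $\lim_{\ve\to0}U_\ve(hg_0)$.

\emph{The right side.} Insert $T(\Psi)=\int_{\G'}\phi\circ g^{-1}\,dg$. By \eqref{decay} we may interchange the integrals, and we get $U_\ve(hg_0)=\int_{\A'\backslash\G'}J_\ve(g)\,d\dot g$, where
\[
J_\ve(g)=\int_\W T(g^{-1}hg\,g_0)(w)\,\phi(w)\,k_\ve(gw)\,dw.
\]
By \eqref{k}, $J_\ve(g)\to F(g^{-1}hg)$ for every $g$. The factor $|\Theta(g^{-1}hg\,g_0)|$ does not depend on $g$, and $\Omega\le1$. So for $0<\beta<1$ Lemma \ref{gauss} gives
\[
|J_\ve(g)|\le C\,\Omega(g^{-1}hg)^{1-\beta}\,\frac1{|\log\ve|^r}\int_{\A'}\min\big(1,\ve^{-1/2}\|ag\|^{-1}\big)^\beta\,da.
\]
If $\|ag\|\le R$ and $\|a'g\|\le R$, then $\|a'a^{-1}\|\le R^2$. Thus the set $\{a:\|ag\|\le R\}$ has volume at most $C(1+\log R)^r$, uniformly in $g$. Taking $R=2^l\ve^{-1/2}$, $l\ge0$, we see that the last integral is at most $C|\log\ve|^r$. For small $\beta$ the function $\Omega(g^{-1}hg)^{1-\beta}$ is integrable on $\A'\backslash\G'$, by \eqref{delta} and \eqref{HC}. Dominated convergence now yields the right side.

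\emph{The left side.} Let $t=(t_0,\dots,t_r)\in(\R_{>0})^{r+1}$ act on $\W$ by $tw=\sum t_jw_j$. (If $\W_0=0$, omit the index $0$ throughout.) Together with $\A'$, these dilations act properly and cocompactly on the set where $w_0$ and all $x_j,y_j$ are nonzero. Choose a test function $\gamma$ on that set with integral $1$ over every orbit. Put $dm(t)=\prod t_j^{\dim\W_j-1}dt_j$. With $\psi$ as in \eqref{symbol}, we have $U_\ve(x)=\int I_\ve(x,t)\,dm(t)$, where
\[
I_\ve(x,t)=\Theta(x)\int_\W\int_\g\chi_{c(x)+z}(tv)\,\psi(z)\,\gamma(v)\,k_\ve(tv)\,dz\,dv.
\]
Define $I_0$ and $U_0$ by the same formulas, with $k_0=1$.

We claim that for $x=hg_0$ and any $t\ne0$ with all $t_j\ge0$, the phase $\langle(c(x)+z)tv,tv\rangle$ has no critical point $(z,v)$ in $\supp\psi\times\supp\gamma$. Suppose it has one. Since $c(x)+z$ preserves each $\W_j$, the vector $w=tv$ satisfies
\[
\tau_\g(w)=0,\qquad(c(x)+z)w=0.
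\]
Write $z=c(g)$ with $g\in\G^c$. Then $c(x)+z=2(x-1)^{-1}(xg-1)(g-1)^{-1}$, so $hg_0g$ fixes $(g-1)^{-1}w$. This map has the same image in $\V'$ as $w$. Thus the image of $w$ is $h$-stable and isotropic, and \eqref{null} holds. But $v\in\supp\gamma$, so \eqref{null} forces $t=0$. This proves the claim.

By compactness and homogeneity, the gradient of the phase is at least a positive multiple of $|t|^2$ for all $x$ near $hg_0$. Every $v$-derivative of $\gamma(v)k_\ve(tv)$ is $O(\prod(1+|\log t_j|))$, uniformly in $\ve$. Integration by parts, \cite[Theorem 7.7.1]{Hor}, gives
\[
|I_\ve(x,t)|\le C_l(1+|t|)^{-l}\prod_j(1+|\log t_j|)\qquad(l\ge0,\ 0\le\ve<\tfrac12).
\]
Hence $U_0$ is continuous near $hg_0$, and $U_\ve(hg_0)\to U_0(hg_0)$.

Let $f\in C_c^\infty(\wt\A''{}^c)$ be supported near $hg_0$, and let $B_f=\rho(\alpha_{\A'}T(f))$. By Corollary \ref{avcor}, the operator $\omega(\iota)^{-1}\omega(f)\omega(\Psi)$ is the $\A'$-average of $\omega(\iota)^{-1}B_f\,\omega(\Psi)$. Corollary \ref{chctrace}, \eqref{trace} and Fubini's theorem show that
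\[
\Theta(\iota)\Chc\big(f(\iota\,\cdot)*\Psi\big)=\tr(B_f\,\omega(\Psi))=\int_{\A'\backslash\W}T(f)\,T(\Psi)\,d\dot w=\int f(x)U_0(x)\,dx.
\]
Let $f$ run through an approximate identity at $hg_0$. By \eqref{pullback}, we obtain $\Theta(\iota)\Chc_{\iota^{-1}h}(\Psi_0)=U_0(hg_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{char}]
The operator $hg_0-1$ is invertible if $h$ on $\V'$ and $g_0$ on $\V$ have no common eigenvalue. No eigenvalue of $h$ is constant on a component of $\H'$, except for $\pm1$ when $\G'$ is odd orthogonal. In that case $\G$ is symplectic, and a generic $g_0$ does not have these eigenvalues. So for a dense set of $g_0$, Proposition \ref{orbital} applies to almost all $h$. The corresponding functions $\Psi_0$ span $C_c^\infty(\wt\G)$.

For such a $\Psi_0$ apply the Weyl integration formula to $\Theta_\sigma F$, which is integrable by Lemma \ref{charbound}. Insert Proposition \ref{orbital} and replace $h$ by $\iota h$. The result is \eqref{thetaprime}, with absolute convergence:
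\[
\Theta'_{\Pi'}(\Psi_0)=\int_{\G'_\circ}\Theta_{\Pi'}(g^{-1})F(g)\,dg=\tr\sigma(F\,1_{\G'_\circ}).
\]
If $\G'_\circ=\G'$, this is $\Theta_\Pi(\Psi_0)$ by Proposition \ref{transfer}. Otherwise $1_{\G'_\circ}=\frac12(1+\det)$, and the same proposition gives $\frac12(\Theta_\Pi+\Theta_{\Pi_{\det}})(\Psi_0)$. If $\Pi'$ is reducible on $\wt\G'_1$, then $\Pi'\otimes\det\simeq\Pi'$, so $\Pi_{\det}\simeq\Pi$.
\end{proof}

\section{\bf The equality $WF(\Pi)=\tau_\g(\tau_{\g'}^{-1}(WF(\Pi')))$.}\label{wfsection}

Let $\Sigma$ be a unitary representation of a Lie group whose Lie algebra $\mathfrak l$ has the basis $z_1,\dots,z_q$. The set $WF(\Sigma)\subseteq\mathfrak l^*$ is a closed cone containing $0$. By \cite[Theorem 1.4]{HoweWave}, a nonzero $\xi$ lies outside it if and only if, for some $\theta\in C_c^\infty(\mathfrak l)$ equal to $1$ near $0$,
\begin{equation}\label{howe}
\Big\|\int_{\mathfrak l}\theta(z)\chi(-\lambda\eta(z))\,\Sigma(\exp z)\,dz\Big\|=O(\lambda^{-\infty})\qquad(\lambda\to\infty),
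\end{equation}
uniformly for $\eta$ near $\xi$. This also fixes our sign convention. Note that $WF(\sigma)=-WF(\Pi')$.

\begin{lem}\label{eigen}
{\rm(a)} If $\xi\in WF(\Sigma)$, there are unit vectors $v_\lambda$, for a sequence $\lambda\to\infty$, such that $\Sigma(\exp(z/\lambda))v_\lambda-\chi(\xi(z))v_\lambda\to0$ locally uniformly in $z$.

{\rm(b)} If $\xi\notin WF(\Sigma)$, there is $C>0$ such that, for large $\lambda$, $\eta$ near $\xi$ and smooth $v$,
\begin{equation}\label{elliptic}
\lambda\|v\|\le C\sum_s\big\|\big(d\Sigma(z_s)-2\pi i\lambda\eta(z_s)\big)v\big\|.
\end{equation}
\end{lem}

\begin{proof}
We may assume $\xi\ne0$. If \eqref{elliptic} holds at $\eta=\xi$, it holds nearby with a larger $C$. If it fails for every $C$, there are unit vectors with $(d\Sigma(z)-2\pi i\lambda\xi(z))v_\lambda=o(\lambda)$ along a sequence, and these are as in (a). So it suffices to show that such vectors contradict \eqref{howe}, and that \eqref{elliptic} implies \eqref{howe}.

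Integrate the operator in \eqref{howe} against $\lambda^qb(\eta)\,d\eta$, where $b$ is a test function supported near $\xi$ with $b(\xi)=1$. We get $\int\theta(z/\lambda)\hat b(z)\Sigma(\exp(z/\lambda))\,dz$. By Fourier inversion this maps $v_\lambda$ to $v_\lambda+o(1)$, which contradicts \eqref{howe}.

Now assume \eqref{elliptic} and take $\theta$ with small support. A smooth partition of unity cuts $\theta(z)\chi(-\lambda\eta(z))$ into $O(\lambda^{q/2})$ pieces $f$ of diameter $\lambda^{-1/2}$, which we view as functions on the group. Let $\eta'$ be the differential of $\eta\circ\log$ at a point of $\supp f$, read in the right invariant frame. It is near $\xi$. By the Leibniz rule, a product of $l$ operators $d\Sigma(z_s)-2\pi i\lambda\eta'(z_s)$ with $\Sigma(f)$ has norm $O(\lambda^{l/2})$. Using \eqref{elliptic} $l$ times we get $\|\Sigma(f)\|=O(\lambda^{-l/2})$, and \eqref{howe} follows.
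\end{proof}

From now on $\lambda=t^2/8$ with $t>0$, and $\phi_t(w)=\phi(w/t)$.

\begin{lem}\label{small}
Let $\phi\in C_c^\infty(\W)$. Suppose that $\tau_\g(\supp\phi)$ misses $WF(\Pi)$, or that $\tau_{\g'}(\supp\phi)$ misses $WF(\Pi')$. Then both operators \eqref{P}, for $B=\rho(\phi_t)$, have norm $O(t^{-\infty})$.
\end{lem}

\begin{proof}
Both norms are at most $p(\phi_t)$, where $p(f)=\sum_l\|j_{\rho(f)e_l}\|\|j_{e_l}\|$ is a continuous seminorm on $\Ss(\W)$. Write $d\omega(z)\rho(f)=\rho(\partial_zf)$. Since $d\omega(z)$ is quadratic in the Heisenberg operators, $\partial_z$ is a polynomial of degree two in the coordinates and the derivatives on $\W$. Its term without derivatives is $2\pi i\langle zw,w\rangle/8$, as one sees by differentiating $T(\iota\exp sz)$ at $s=0$.

In the first case apply \eqref{elliptic} to the vectors in the range of $j_u$, and in the second to those in the range of $j_u^*$. By \eqref{j}, in either case
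\[
\lambda\,p(f)\le C\sum_s p\big((\partial_{z_s}-2\pi i\lambda\langle z_sw,w\rangle)f\big)\qquad(f\in\Ss(\W),\ w\in\supp\phi),
\]
for large $\lambda$, where $z_s$ runs over a basis of $\g$ or of $\g'$.

Cut $\phi_t$ into $O(t^{\dim\W})$ pieces $f$ of diameter $1$ with bounded derivatives, and choose $w$ with $tw\in\supp f$. A product of $l$ of the operators on the right sends $f$ to a function, supported in $\supp f$, whose derivatives are all $O(t^l)$. Its seminorm $p$ is $O(t^{l+l_0})$, with $l_0$ independent of $l$. Hence $p(f)=O(t^{l_0-l})$ for every $l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wf}]
Lift the Cayley transform near $0$ so that $c(0)=\iota$. Then $c(z/t^2)=\iota\exp((z/4+o(1))/\lambda)$. So for $\Sigma=\Pi$ or $\sigma$, a Schwartz function $\psi$ and a test function $\theta$ with small support, the vectors of Lemma \ref{eigen}(a) satisfy
\begin{equation}\label{test}
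\int\theta(z/t^2)\psi(z)\,\Sigma(c(z/t^2))v_\lambda\,dz=\theta(0)\Big(\int\psi(z)\chi(\tfrac14\xi(z))\,dz\Big)\Sigma(\iota)v_\lambda+o(1).
\end{equation}
Put $Z=\tau_{\g'}^{-1}(WF(\Pi'))$ and $\alpha=\alpha_{\G'}$.

Suppose $\xi\in WF(\Pi)\setminus\tau_\g(Z)$. By Lemma \ref{average}(b), the set $\tau_\g(Z\cap\supp\alpha)$ is closed. Choose $b\in C_c^\infty(\g^*)$ supported off this set, with $b(\xi)=1$. Then Lemma \ref{small} applies to $\phi=\alpha\cdot(b\circ\tau_\g)$. Write $b(\eta)=\int\psi(z)\chi(\frac14\eta(z))\,dz$, and choose $\theta$ equal to $1/\Theta(c(z))$ near $0$. The operator in \eqref{test} is then $\Pi(\Psi)$ for a function $\Psi\in C_c^\infty(\wt\G^c)$ depending on $t$. Moreover $T(\Psi)(tw)$ is a function of $\tau_\g(w)$ which differs from $b$ by $O(t^{-\infty})$ in $\Ss(\g^*)$. The dilate $\alpha_t$ also satisfies Lemma \ref{average}. So Proposition \ref{transfer} gives
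\[
\Pi(\Psi)=P(\rho(\alpha_tT(\Psi)))=P(\rho(\phi_t))+O(t^{-\infty})=O(t^{-\infty}).
\]
This contradicts \eqref{test}. Hence $WF(\Pi)\subseteq\tau_\g(Z)$.

Suppose next that $w\in Z\cap\W^{max}$ and $\tau_\g(w)\notin WF(\Pi)$. Choose $\phi\ge0$ in $C_c^\infty(\W^{max})$, with $\phi(w)>0$, to which Lemma \ref{small} applies. Then $F_t(g)=T(g)(\phi_t)$ satisfies $\sigma(F_t)=O(t^{-\infty})$. The map $\tau_{\g'}$ is a submersion on $\W^{max}$, so it pushes $\phi$ forward to a test function $b$ with $b(\tau_{\g'}(w))>0$. Put $\psi(z)=\int b(\eta)\chi(\frac14\eta(z))\,d\eta$. If $g-1$ is singular, then $(g-1)\W$ misses $\W^{max}$ and $F_t(g)=0$. Otherwise
\[
F_t(g)=t^{\dim\W}\,\Theta(g)\,\psi(t^2c(g)),\qquad|\Theta(g)|\le C(1+\|c(g)\|)^{\dim\W/2}.
\]
Thus, outside a neighborhood of $-1$, the function $F_t$ is uniformly $O(t^{-\infty})$. By \eqref{decay} it is also at most a power of $t$ times $\Omega$. So there it is $O(t^{-\infty})\,\Omega^{1-\beta}$ for every small $\beta>0$. The same holds for its derivatives, which are sums of powers of $t$ times functions of the same kind. By \eqref{tracenorm}, this region contributes $O(t^{-\infty})$ to $\sigma(F_t)$.

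What remains is a power of $t$ times the operator in \eqref{test}, for $\Sigma=\sigma$ and some $\theta$ with $\theta(0)\ne0$. For $\xi=-\tau_{\g'}(w)\in WF(\sigma)$, the integral on the right of \eqref{test} is a nonzero multiple of $b(\tau_{\g'}(w))$. This is a contradiction. Hence $\tau_\g(Z\cap\W^{max})\subseteq WF(\Pi)$.

It remains to see that $Z\cap\W^{max}$ is dense in $Z$. Let $w\in Z$ have rank $l$ and let $R=w^*(\V')$. A complement of $R\cap R^\perp$ in $R^\perp$ has Witt index at least $n-l$, by the stable range assumption. So it contains an isotropic subspace $R'$ of dimension $n-l$. Choose $v\in\W$ such that $v^*$ has image $R'$ and is injective on $\ker w^*$. For $s\ne0$ the map $(w+sv)^*$ is injective, and $(w+sv)(w+sv)^*=ww^*$. Thus $w+sv\in Z\cap\W^{max}$.
\end{proof}

\section{\bf The excluded case.}\label{excluded}

Suppose we are in the case \eqref{E}, over $\mathbb F=\R$ or $\C$. We ignore twists by characters of $\wt\G$, which do not affect wave front sets. Let $\Pi_0$ be the representation of $\wt\G$ corresponding to the trivial representation of $\Sp_{2k-2}(\mathbb F)$, and let $j^0:\Ss(\V^{k-1})\to\mathcal H_{\Pi_0}$ be Li's map. (For $k=1$, $\Pi_0$ is trivial.) Realize $\omega$ on $\Ss(\V\times\V^{k-1})$ and put
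\[
f_u(g)=j^0\big((\omega(g)u)(0,\cdot)\big)\qquad(g\in\G').
\]
Under the stabilizer of a line, $f_u$ transforms on the left by $|a|_{\mathbb F}^{\dim\V/2}=|a|_{\mathbb F}^{2k}$, which is the modular character of that parabolic subgroup. Hence $u\mapsto\int_\K f_u$, the integral over the maximal compact subgroup of $\G'$, is $\G'$-invariant and $\wt\G$-equivariant. It does not vanish on the Gaussian, because the Gaussian is $\K$-fixed and its matrix coefficient is positive. By Howe's theorem, \cite{HoweTrans}, $\Pi=\Pi_0$.

Theorem \ref{wf} for the smaller pair shows that the elements of $WF(\Pi)$ have rank at most $2k-2$. On the other hand $\tau_{\g'}^{-1}(0)$ meets $\W^{max}$, so $\tau_\g(\tau_{\g'}^{-1}(0))$ contains elements of rank $2k$. Thus the wave front formula is false in the case \eqref{E}. The identity $\Theta_\Pi=\Theta'_{\Pi'}$ would imply that formula by \cite[Theorems 1.19 and 2.13]{P1}, as explained in \cite[section 7]{P2}, so it is false there as well.

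\end{document}
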